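# Tameness, nullness, and amorphic complexity of self-affine tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which aperiodic self-affine tilings of $\mathbf R^d$ are tame, in every dimension and for every expansion map. Such a tiling is tame if and only if it is null. This happens exactly when it has discrete spectrum and its cut-and-project windows have finitely many germs up to translation. The condition is very rigid: a scalar inflation factor must be an integer or a quadratic unit, and in the plane the only possible noncrystallographic rotation orders are 5, 8, 10 and 12. We also prove a closed formula for the amorphic complexity of all aperiodic self-affine tilings. For tame self-similar tilings of the plane its value is $1$, $3/2$ or $2$. In particular, the Hat tiling is not tame.

## 1. Introduction

A compact metric dynamical system is *tame* if its enveloping semigroup contains no copy of $\beta\mathbf N$. The notion goes back to Köhler [Kö] and was developed by Glasner and Megrelishvili [GM]. Kerr and Li [KL] gave it a combinatorial form: tame systems have no infinite independence sets. The *null* systems of Goodman [Go] satisfy the stronger requirement that independence sets have bounded size.

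For constant length substitutions both properties are now understood. Fuhrmann, Kellendonk and Yassawi [FKY] found a graph criterion for tameness. Gröger and Krawczyk [GK] then showed that an infinite minimal automatic system is tame if and only if it is null, if and only if its amorphic complexity [FGJ] equals one. They also computed this invariant, and they proposed extending their equivalence to other classes of systems.

The principal models of aperiodic order are inflation tilings in dimension two and higher, and much less is known about them. Aujogue [Au] proved tameness for a class of model sets with polytopal windows. In the other direction, a tame minimal system has discrete spectrum [Hu, KL, Gl], and irregular model sets are never tame [FGJO]. These results leave open, for instance, the tilings whose windows have fractal boundaries of measure zero. In this article we settle the problem for all aperiodic self-affine tilings.

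We need some notation; details are given in Sections 2 and 3. Let $\mathcal T$ be an aperiodic, repetitive tiling of $\mathbf R^d$ of finite local complexity which is fixed by a primitive substitution with expansion map $Q$. Let $X$ be its orbit closure under translations. If $X$ has discrete spectrum, then $\mathcal T$ comes from a cut-and-project scheme [Le]. This scheme has a locally compact abelian *internal group* $H$, on which $Q$ induces a contraction $M$, and a compact *window* $W_a\subset H$ for each type of tile.

The *germ* of $W\subset H$ at $h$ is the class of $W-h$, where two sets are identified if they agree near $0$. A *cone* is a set $C\subset H$ which is the closure of its interior and satisfies $M^pC=C$ for some $p\ge1$.

**Theorem A.** *The following are equivalent:*

1. *$X$ is null,*
2. *$X$ is tame,*
3. *$X$ has discrete spectrum and its windows have finitely many germs,*
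4. *$X$ has discrete spectrum and every germ of a window is the germ of a cone at $0$.*

*If $X$ has discrete spectrum and is not tame, then some window has continuum many germs.*

The map $Q$ need not be a similarity, diagonalisable or unimodular. Polytopes have finitely many germs, so Theorem A can be read as a converse to Aujogue's theorem for inflation tilings. For block substitutions of $\mathbf Z^d$ it gives a combinatorial criterion (Proposition 5.6). It also has strong arithmetic and geometric consequences.

**Theorem B.** *Suppose that $X$ is tame. There is $p\ge1$ such that every eigenvalue of $Q^p$ either has all its Galois conjugates outside the unit circle, or is a unit with exactly one conjugate inside it. Moreover:*

1. *if $Q=\beta\cdot\mathrm{id}$ with $\beta>1$, then $\beta$ is an integer or a quadratic Pisot unit;*
2. *if $d=2$ and $X$ is invariant under a rotation of order $n$, up to relabelling tiles, then $n\in\{1,2,3,4,5,6,8,10,12\}$;*
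3. *if the eigenvalues of $Q$ are units, then $H=\mathbf R^m$ with $m\le d$, and the boundary of each window is a countable union of relatively open subsets of proper affine subspaces, which have finitely many directions.*

The noncrystallographic orders in (2) are those of the classical planar quasicrystals. No self-affine tiling with sevenfold symmetry is tame. The complementary question of which Euclidean model sets admit a substitution is treated in [HKW].

We turn to amorphic complexity, which is infinite unless $X$ has discrete spectrum. Put $\Delta=|\det Q|$. For a return vector $v\ne0$, the *discrepancy rate* $\lambda(v)$ is the spectral radius of the integer matrix that describes how the non-coincident overlaps of $\mathcal T$ and $\mathcal T-v$ multiply under inflation. It takes finitely many values $\lambda_1>\dots>\lambda_r$. Let $U_i$ be the real span of the $v$ with $\lambda(v)\le\lambda_i$, and put $U_{r+1}=0$. Let $\Delta_i$ be the absolute value of the determinant of $Q$ on $U_i/U_{i+1}$.

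**Theorem C.** *Suppose that $X$ has discrete spectrum. Then its amorphic complexity exists and*
$$\mathrm{ac}(X)=\sum_{i=1}^r\frac{\log\Delta_i}{\log\Delta-\log\lambda_i}.\tag{1.1}$$
*If $\mathrm{ac}(X)=1$, then $X$ is null. If $X$ is tame and $Q$ is a similarity, then $\mathrm{ac}(X)=\sum_{k=1}^d d_k/k$ for some integers $d_k\ge0$ with $\sum_k d_k=d$.*

Baake, Gähler and Gohlke [BGG] obtained upper and lower bounds for self-similar tilings. Their bounds meet when all discrepancies grow at one rate, and they left the self-affine case open. For constant length substitutions, (1.1) has a single term and is the formula of [FG, GK].

For $d=1$, Theorem C says that tameness is equivalent to $\mathrm{ac}(X)=1$. This is special to the line. For $d=2$ the tame self-similar tilings have $\mathrm{ac}(X)\in\{1,3/2,2\}$. All three values occur, and the value $2$ is also taken by non-tame tilings (Examples 5.7 and 5.8). Thus amorphic complexity cannot characterise tameness in higher dimensions, but it remains an obstruction. The Hat tiling space is conjugate to a self-similar one [BGS] and has amorphic complexity approximately $3.166$ [BGG]. Hence *the Hat tiling is not tame*.

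Section 2 contains the preliminaries, and Section 3 constructs the internal group and the windows. Formula (1.1) is proved in Section 4 and Theorem A in Section 5. Section 6 proves Theorem B and completes the proof of Theorem C.

## 2. The setup

### 2.1. Tameness and nullness

Let $\mathbf R^d$ act continuously on a compact metric space $X$, by $S\mapsto S-t$. A set $I\subset\mathbf R^d$ is an *independence set* for $A_0,A_1\subset X$ if, for each finite $J\subset I$ and each $\sigma\colon J\to\{0,1\}$, some $S\in X$ satisfies $S-t\in A_{\sigma(t)}$ for all $t\in J$. Two distinct points form an *IT pair* (resp. *IN pair*) if every pair of their neighbourhoods has an infinite independence set (resp. arbitrarily large finite ones). Following [KL], the system is *tame* (resp. *null*) if it has no IT pair (resp. IN pair).

We use two facts. If disjoint closed sets $A_0,A_1$ have an infinite independence set, then $A_0\times A_1$ contains an IT pair [KL]. A tame minimal action of an abelian group is uniquely ergodic and has discrete spectrum [Hu, KL, Gl].

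### 2.2. Amorphic complexity

Points $S,S'$ are *$(\delta,\nu)$-separated* if $\{t:\operatorname{dist}(S-t,S'-t)\ge\delta\}$ has upper density at least $\nu$. Let $\mathrm{Sep}(\delta,\nu)$ be the largest size of a set of pairwise $(\delta,\nu)$-separated points. The lower and upper amorphic complexity [FGJ, FGJK] are
$$\sup_{\delta>0}\liminf_{\nu\to0}\frac{\log\mathrm{Sep}(\delta,\nu)}{-\log\nu}\qquad\text{and}\qquad\sup_{\delta>0}\limsup_{\nu\to0}\frac{\log\mathrm{Sep}(\delta,\nu)}{-\log\nu}.$$
If they agree, their common value is $\mathrm{ac}(X)$.

### 2.3. Self-affine tilings

We follow [So1, Le]. A set is *regular closed* if it is the closure of its interior. Two different regular closed sets differ on a nonempty open set. A tile is a labelled, compact, regular closed subset of $\mathbf R^d$.

Let $T_a$, $a\in\mathcal A$, be finitely many prototiles, and let $Q$ be a linear map with all eigenvalues outside the unit circle. A *substitution* $\omega$ dissects each $QT_b$ into translates of prototiles, and $\omega(T+t)=\omega(T)+Qt$. We write
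$$\omega^n(T_b)=\{T_a+e: a\in\mathcal A,\ e\in\mathcal D^n_{ab}\}.$$
The vectors $Q^{-n}e$ with $e\in\mathcal D^n_{ab}$ are bounded uniformly in $n$. We assume that the matrix $(|\mathcal D^1_{ab}|)$ is primitive. Its dominant eigenvalue is $\Delta$.

Throughout, $\mathcal T=\omega(\mathcal T)$ is a tiling with three properties:

- it has finitely many patches of each bounded size, up to translation;
- each patch recurs with bounded gaps;
- it has no nonzero period.

Its orbit closure $X$ carries the usual metric, in which tilings are close if they agree on a large ball after small translations. The system $X$ is minimal and uniquely ergodic. Patches have positive uniform frequencies, and tile boundaries have volume zero.

We choose the prototiles among the tiles of $\mathcal T$ and put
$$\Lambda_a=\{t:T_a+t\in\mathcal T\},\qquad \Xi=\bigcup_a(\Lambda_a-\Lambda_a),\qquad\Gamma=\bigcup_{n\ge0}Q^{-n}\langle\Xi\rangle .$$
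The elements of $\Xi$ are the *return vectors*, and $\Gamma$ is a countable group with $Q\Gamma=\Gamma$. We have $\mathcal D^n_{ab}\subset\Lambda_a\subset\Xi$, $Q\Xi\subset\Xi$, and
$$\Lambda_a=\bigcup_b\,(Q^n\Lambda_b+\mathcal D^n_{ab}).\tag{2.1}$$

**Theorem 2.1.**

1. *([Le], building on [So1, LS].) If $X$ has discrete spectrum, then $\xi+Q^\kappa\Xi\subset\Lambda_b$ for some $\kappa\ge1$, $b\in\mathcal A$ and $\xi\in\Lambda_b$.*
2. *([So2, FGL, FGJK]; see [BGG, Sec. 2].) The system $X$ has discrete spectrum if and only if all its separation numbers are finite. In this case it is mean equicontinuous: the upper mean of $t\mapsto\operatorname{dist}(S-t,S'-t)$ tends to $0$ as $\operatorname{dist}(S,S')\to0$.*

Without discrete spectrum, all four conditions of Theorem A fail. **From now on we assume that $X$ has discrete spectrum.**

## 3. The internal group and the windows

Taking differences in Theorem 2.1(1) gives $Q^\kappa(\Xi+\Xi)\subset\Xi$. Together with the theorem, this shows that every finite sum $\Xi+\dots+\Xi$ is uniformly discrete. It also shows that the sets $Q^n\Xi$ form a base at $0$ of a Hausdorff group topology on $\Gamma$. This is the $Q$-topology of Lee [Le]. We derive the properties of the resulting cut-and-project scheme in the form we need.

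Let $H$ be the completion of $\Gamma$, and let $\gamma\mapsto\gamma^*$ be the embedding. The map $Q$ extends to an automorphism $M$ of $H$. Let $B$ be the closure of $(Q^\kappa\Xi)^*$. It is a symmetric neighbourhood of $0$, the sets $M^nB$ form a base at $0$, and
$$MB\subset B,\qquad M^\kappa(B+B)\subset B,\qquad \gamma^*\in B\ \Rightarrow\ \gamma\in\Xi.\tag{3.1}$$

**Lemma 3.1.** *The set $B$ is compact. If $K\subset H$ is compact, then $M^nK\subset B$ for all large $n$. Moreover, the series $\sum_{n\ge0}M^nk_n$ with $k_n\in K$ converge, and their sums form a compact set.*

*Proof.* The set $Q^n\Xi\subset\Xi$ is relatively dense in $\mathbf R^d$, and $\Xi-\Xi$ is uniformly discrete. Hence $\Xi$ is covered by finitely many $\Gamma$-translates of $Q^n\Xi$. So $\Xi$ is totally bounded and $B$ is compact.

Each $\gamma\in\Gamma$ is a finite sum of elements of some $Q^{-j}\Xi$, so $M^n\gamma^*\to0$. Finitely many sets $\gamma^*+B$ cover $K$, which gives the second claim. By (3.1) and induction, $\sum_{j=1}^JM^{j\kappa}B\subset B$ for all $J$. Splitting a series according to $n$ modulo $\kappa$, we see that its tails are uniformly small. The sum is therefore a continuous function on $K^{\mathbf N}$. ∎

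We identify $\gamma$ with $(\gamma,\gamma^*)\in\mathbf R^d\times H$ when convenient.

**Lemma 3.2.** *Let $\Gamma'\subset\Gamma$ be a subgroup with $Q\Gamma'=\Gamma'$. Let $U$ be its real span and $V$ the closure of $\Gamma'^*$. Then $\Gamma'$ is a cocompact lattice in $U\times V$, and $M$ multiplies the Haar measure of $V$ by $|\det Q|_U|^{-1}$.*

*Proof.* Discreteness follows from (3.1). Choose a finite $F\subset\Gamma'$ with $B\cap V\subset F^*+M(B\cap V)$. Iterating, we get
$$M^{-n}(B\cap V)\subset\sum_{j=1}^n(Q^{-j}F)^*+B .$$
The sums $\sum_{j=1}^n Q^{-j}F$ are uniformly bounded in $\mathbf R^d$. Hence $\{0\}\times V$ lies in the sum of $\Gamma'$ and a compact set.

The group $\Gamma'$ is dense in $U$, since it spans $U$ and is invariant under $Q^{-1}$. The same argument with the two factors exchanged, using Lemma 3.1, therefore applies to $U\times\{0\}$. This proves cocompactness. Finally, $Q\times M$ maps a lattice of $U\times V$ onto itself, so it preserves Haar measure. ∎

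In particular, $M$ multiplies the Haar measure $\mu$ of $H$ by $\Delta^{-1}$. By the uniform distribution theorem for model sets [Sch], we can normalise $\mu$ so that $\{\gamma:\gamma^*\in S\}$ has density $\mu(S)$ whenever $S$ is relatively compact and $\mu(\partial S)=0$.

The *window* $W_a$ is the closure of $\Lambda_a^*$. It is compact, and (2.1) gives
$$W_a=\bigcup_b\bigcup_{e\in\mathcal D^n_{ab}}(M^nW_b+e^*).\tag{3.2}$$
For a regular closed set $S\subset H$ and $t_1,\dots,t_L\in H$, an *$S$-word along $(t_i)$* is a word $(1_S(x+t_i))_{i\le L}$, where $x\in H$ and no $x+t_i$ lies on $\partial S$.

**Lemma 3.3.**

1. *Each $W_a$ is regular closed. There is a compact null set $Z_a\supset\partial W_a$ such that $1_{\Lambda_a}(\gamma)=1_{W_a}(\gamma^*)$ whenever $\gamma^*\notin Z_a$.*
2. *For $t_1,\dots,t_L\in\Gamma$, the words $(1_{\Lambda_a}(x+t_i))_i$ with $x\in\Gamma$ are exactly the $W_a$-words along $(t_i^*)$.*

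*Proof.* (1) Let $O_a\subset W_a$ be the largest open set with $O_a\cap\Gamma^*\subset\Lambda_a^*$, and put $Z_a=W_a\setminus O_a$. By (2.1), we have $M^nO_b+e^*\subset O_a$ for $e\in\mathcal D^n_{ab}$. One $O_b$ is nonempty by Theorem 2.1, so all are nonempty by primitivity. The pieces in (3.2) shrink, and each of them meets $O_a$. Hence $O_a$ is dense in $W_a$.

The set $Z_a$ is covered by the sets $M^nZ_b+e^*$. For large $n$, one piece of (3.2) lies in $O_a$ and can be omitted. Thus $z=(\mu(Z_a))_a$ satisfies $z\le\Delta^{-n}Az$, where $A$ arises from the positive matrix $(|\mathcal D^n_{ab}|)$ by lowering an entry. The spectral radius of $A$ is less than $\Delta^n$, so $z=0$.

(2) A $W_a$-word is read on an open set of points. This set contains some $x^*$ with all $x^*+t_i^*\notin Z_a$, and the word is read in $\Lambda_a$ at $x$.

Conversely, the word read in $\Lambda_a$ at $x\in\Gamma$ is determined by a finite patch. A translate of this patch lies in some $\omega^n(T_b)$. So, for some $c\in\Gamma$, the same word is read at every point of $c+Q^n\Lambda_b$. These points are dense in the open set $c^*+M^nO_b$. Hence one of them, $x'$, has $x'^*+t_i^*\notin Z_a$ for all $i$. ∎

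For $v\in\Gamma$, let $D(v)$ be the density of the set of points of $\mathbf R^d$ not covered by a common tile of $\mathcal T$ and $\mathcal T-v$. Clearly $D(Qv)\le D(v)\le1$, and $D(v)<1$ implies $v\in\Xi$. By Lemma 3.3(1),
$$D(v)=\sum_a\operatorname{vol}(T_a)\,\mu\big(W_a\setminus(W_a-v^*)\big).\tag{3.3}$$
Hence $D$ extends to a continuous, symmetric and subadditive function on $H$.

## 4. Amorphic complexity of self-affine tilings

In this section we prove (1.1). The first step is a standard reduction to a dimension computation; compare [FG, BGG]. Put $b(\varepsilon)=\mu\{h:D(h)\le\varepsilon\}$.

**Lemma 4.1.** *If $\lim_{\varepsilon\to0}\log b(\varepsilon)/\log\varepsilon$ exists, then it equals $\mathrm{ac}(X)$.*

*Proof.* Let $P(\varepsilon)$ be the largest size of a subset of $\Xi$ whose distinct elements satisfy $D(v-w)\ge\varepsilon$. For $\varepsilon<1$, the set $\{D\le\varepsilon\}$ lies in the closure of $\Xi^*$, which is a compact neighbourhood of $0$. Packing and covering give $c/b(\varepsilon)\le P(\varepsilon)\le C/b(\varepsilon/3)$. It remains to compare $P$ with the separation numbers.

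Let $v,w\in\Xi$, and let $\delta$ be small. Sums of four copies of $\Xi$ are uniformly discrete. So if $\mathcal T-v-t$ and $\mathcal T-w-t$ are $\delta$-close, they share their tiles at the origin. Thus $\mathrm{Sep}(\delta,\nu)\ge P(\nu)$.

In the other direction, the set of $t$ at which these two tilings are at least $\delta/4$ apart has upper density at most $C_\delta D(v-w)$. By mean equicontinuity, each $S\in X$ has a translate $\mathcal T-y$ that stays $\delta/4$-close to it outside a set of upper density less than $\nu/3$. Write $y=v+u$, with $v\in\Xi$ and $u$ in a fixed ball. Divide this ball into $C'_\delta$ cells, so small that two translations from one cell move any tiling to $\delta/4$-close tilings. If $S,S'$ are $(\delta,\nu)$-separated and $u,u'$ lie in one cell, the triangle inequality gives $C_\delta D(v-v')\ge\nu/3$. Hence $\mathrm{Sep}(\delta,\nu)\le C'_\delta P(\nu/(3C_\delta))$. ∎

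### 4.1. Discrepancy rates

We use the overlaps of [So1] and the discrepancy inflation of [BGG]. An *overlap* is the translation class of a pair of tiles $T\in\mathcal T$, $T'\in\mathcal T-v$ with intersecting interiors, where $v\in\Xi$. There are finitely many overlaps. An overlap is a *coincidence* if $T=T'$.

For $o=(T,T')$, let $\Delta^n\delta_n(o)$ be the total volume of the non-coincident overlaps between $\omega^nT$ and $\omega^nT'$. Then
$$D(Q^nv)=\sum_o f_v(o)\,\delta_n(o)\qquad(v\in\Xi,\ n\ge0),\tag{4.1}$$
where $f_v(o)$ is the frequency of $o$ in the pair $(\mathcal T,\mathcal T-v)$. These frequencies are uniformly bounded, and they are positive whenever $o$ occurs.

The substitution acts on non-coincident overlaps by a nonnegative integer matrix. Let $\Delta\rho(o)$ be the spectral radius of its restriction to the overlaps reachable from $o$. If $\rho(o)=0$, then $\delta_n(o)$ is eventually zero. Otherwise $\rho(o)\ge1/\Delta$, and Perron–Frobenius theory gives
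$$c\,\rho(o)^n\le\delta_n(o)\le C(n+1)^k\rho(o)^n.\tag{4.2}$$
Since $D(Q^nv)\to0$, we have $\rho(o)<1$.

For $h\in H$ put $\rho(h)=\limsup_n D(M^nh)^{1/n}$. Then $\rho(Mh)=\rho(-h)=\rho(h)$ and $\rho(h+h')\le\max(\rho(h),\rho(h'))$. For $v\in\Xi$, the number $\rho(v^*)$ is the largest $\rho(o)$ with $f_v(o)>0$. The *discrepancy rate* of $v$ is $\lambda(v)=\Delta\rho(v^*)$. If it is zero, then some $Q^nv$ is a period of $\mathcal T$, so $v=0$.

Every element of $\Gamma$ is eventually mapped into $\Xi$ by $Q$. Therefore $\rho$ takes finitely many values
$$1>\rho_1>\dots>\rho_r\ge1/\Delta$$
on $\Gamma^*\setminus\{0\}$, and $\lambda_i=\Delta\rho_i$. The sets $\Gamma_i=\{\gamma:\rho(\gamma^*)\le\rho_i\}$ and $\Gamma_{r+1}=0$ are subgroups with $Q\Gamma_i=\Gamma_i$, and $\Gamma_i$ spans $U_i$. Let $H_i$ be the closure of $\Gamma_i^*$. By Lemma 3.2, $M$ multiplies the Haar measure of $H_i/H_{i+1}$ by $\Delta_i^{-1}$.

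By (4.1), (4.2) and continuity,
$$D(M^nh)\le C(n+1)^k\rho_i^n\qquad(h\in H_i\cap B,\ n\ge0).\tag{4.3}$$
Indeed, this holds first on $H_i\cap\operatorname{int}B$, and a fixed power of $M$ maps $B$ into its interior. For a matching lower bound, we must show that all fast decay in $H$ comes from $\Gamma$.

**Proposition 4.2.** *If $h\in H$ and $\rho(h)<\rho_i$, then $h\in H_{i+1}$.*

*Proof.* We first find $c,\eta>0$ such that
$$D(Q^n(\gamma+w))\ge cD(Q^n\gamma)\quad\text{for all }n\ge0\text{ and }\gamma,w\in\Gamma\text{ with }|\gamma|\le1,\ D(w)<\eta.\tag{4.4}$$
Let $E_n(v)$ be the set of $t$ such that $Q^nt$ is not covered by a common tile of $\mathcal T$ and $\mathcal T-Q^nv$. Its density is $D(Q^nv)$. Whether $t\in E_n(v)$ depends only on the tiles of $\mathcal T$ and $\mathcal T-v$ that contain $t$.

Some unit ball meets $E_n(\gamma)$ in volume at least $c'D(Q^n\gamma)$, where $c'$ depends only on $d$. This intersection is determined by the tiles of $\mathcal T$ that meet the concentric ball of radius $2$. By repetitivity and finite local complexity there is $R$, independent of $n$ and $\gamma$, such that *every* ball of radius $R$ meets $E_n(\gamma)$ in at least this volume.

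If $\eta$ is small, then $\mathcal T$ and $\mathcal T-w$ agree on the ball of radius $R+1$ about $t$ for a set of $t$ of lower density at least $1/2$. For these $t$, the sets $E_n(\gamma+w)$ and $E_n(\gamma)$ agree on the ball of radius $R$ about $t$. Averaging over $t$ proves (4.4). By continuity,
$$\rho(\gamma^*+y)\ge\rho(\gamma^*)\qquad\text{if }|\gamma|\le1,\ y\in H,\ D(y)<\eta.$$

Now $H'=\{h:\rho(h)<\rho_i\}$ is a group with $MH'=H'$. The image of $\{0\}\times H'$ in the compact group $(\mathbf R^d\times H)/\Gamma$ is totally bounded. Hence there is a finite $F\subset H'$ such that each $h\in H'$ satisfies $h-f=\gamma^*+y$ with $f\in F$, $|\gamma|\le1$ and $D(y)<\eta$. Then $\rho(\gamma^*)\le\rho(h-f)<\rho_i$, so $\gamma\in\Gamma_{i+1}$. Thus $H'\subset\Gamma_{i+1}^*+K$ with $K$ compact. Applying $M^n$ and letting $n\to\infty$ gives $H'\subset H_{i+1}$. ∎

The next lemma plays the role of the comparison in [GK, Sec. 4] between all discrepancies and those of maximal growth.

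**Lemma 4.3.** *There is $c>0$ such that, if $h\in B$ and $D(M^nh)<c\rho_i^n$ for some $n\ge0$, then $h\in(H_{i+1}\cap B)+MB$.*

*Proof.* Suppose not. The set $K=(H_{i+1}\cap B)+MB$ is compact, and $\Xi^*\cap B$ is dense in $B$. So there are $v_j\in\Xi$ and $n_j\geq 0$ with $v_j^*\in B\setminus K$ and $D(Q^{n_j}v_j)/\rho_i^{n_j}\to0$. By (4.1) and (4.2), $f_{v_j}(o)\to0$ whenever $\rho(o)\ge\rho_i$. A limit point $h\in B$ of $(v_j^*)$ therefore satisfies
$$D(M^nh)\le C\sum_{\rho(o)<\rho_i}\delta_n(o)\qquad\text{for all }n.$$
By Proposition 4.2, $h\in H_{i+1}$. But then $v_j^*\in h+MB\subset K$ for some $j$, a contradiction. ∎

### 4.2. Proof of the formula

Fix a small $\chi>0$ and let $\varepsilon\to0$.

*Lower bound for $b(\varepsilon)$.* Put $n_i=\lceil(1+\chi)\log\varepsilon/\log\rho_i\rceil$. By (4.3), we have $D\le\varepsilon$ on $\sum_iM^{n_i}(H_i\cap B)$. Integrating successively over the quotients $H_i/H_{i+1}$ gives $b(\varepsilon)\ge c\prod_i\Delta_i^{-n_i}$.

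*Upper bound for $b(\varepsilon)$.* Now put
$$n_i=\big\lfloor(1-(r+1-i)\chi)\log\varepsilon/\log\rho_i\big\rfloor,\qquad n_{r+1}=0,$$
so that $n_1>\dots>n_{r+1}$. Let $D(h)\le\varepsilon$. By Proposition 4.2 with $i=r$, the function $D$ vanishes only at $0$. By compactness, $h\in B$ once $\varepsilon$ is small.

Starting from $h_0=h$, we construct $h_n\in M^nB$ for $n\le n_1$ such that
$$u_n:=h_n-h_{n+1}\in M^n(H_{i+1}\cap B)\qquad\text{if }n_{i+1}\le n<n_i .$$
Suppose that $h_n$ has been constructed and $n_{i+1}\le n<n_i$. Each $l<n$ satisfies $n_{j+1}\le l<n_j$ for some $j\ge i$. If $j=r$, then $u_l=0$. Otherwise (4.3) gives $D(u_l)\le C(l+1)^k\rho_{j+1}^{n_{j+1}}$. For small $\varepsilon$ it follows that
$$D(h_n)\le\varepsilon+\sum_{l<n}D(u_l)\le C|\log\varepsilon|^{k+1}\varepsilon^{1-(r-i)\chi}<c\,\varepsilon^{1-(r+1-i)\chi}\le c\rho_i^n .$$
Lemma 4.3, applied to $M^{-n}h_n$, now provides $h_{n+1}$.

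Consequently $h\in M^{n_i}B+H_{i+1}$ for every $i$. So two points of $\{D\le\varepsilon\}$ in the same coset of $H_i$ differ by an element of $M^{n_i}((B+B)\cap H_i)+H_{i+1}$. Successive integration gives $b(\varepsilon)\le C\prod_i\Delta_i^{-n_i}$.

Since $\chi$ was arbitrary, $\log b(\varepsilon)/\log\varepsilon\to\sum_i\log\Delta_i/(-\log\rho_i)$. With Lemma 4.1, this proves (1.1). ∎

**Corollary 4.4.** *If $\mathrm{ac}(X)=1$, then $\rho(h)\le1/\Delta$ for all $h\in H$.*

*Proof.* By (4.3), $H_2\ne H$. A contracting automorphism of a nontrivial locally compact group cannot preserve Haar measure, so $\Delta_1>1$. We have $\prod_i\Delta_i=\Delta$ and $\lambda_i\ge1$ for all $i$. Hence (1.1) forces $\lambda_1=1$, and (4.3) with $i=1$ gives the claim. ∎

## 5. Tameness and nullness of self-affine tilings

A cone is determined by its germ at $0$, and we identify the two. Let $\mathcal C$ be the set of cones that occur as germs of windows. It contains $\emptyset$ and $H$, which we call *trivial*. The *period group* $V_C=\{v:C+v=C\}$ of a cone is closed. If $C$ is nontrivial, then $0\in\partial C$, so $V_C\subset\partial C$.

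We shall see that all the conditions in Theorem A are equivalent to the following one.

**Definition 5.1.** The windows have *property (P)* if, for every $C\in\mathcal C$, each point at which $C$ has the same germ as at $0$ is a period of $C$.

### 5.1. Infinite independence sets

The first step is a geometric version of the two-cycle mechanism in [FKY].

**Proposition 5.2.** *Suppose that (P) fails. Then $X$ is not tame, some window has continuum many germs, some germ is not a cone, and $\mathrm{ac}(X)\neq1$.*

*Proof.* Let $C=M^pC$ be the germ of $W=W_a$ at $h_0$. Let $\tau\notin V_C$ be a point at which the germ of $C$ is $C$. The sets $C$ and $C-\tau$ differ on an open set. We can therefore choose $t\in\Gamma$, a compact neighbourhood $G$ of $t^*$, and an open neighbourhood $N\subset B$ of $0$ such that:

- $W-h_0$, $C$ and $C-\tau$ agree on $N$;
- $1_C$ has a constant value $c_0$ on $G+N$, and a constant value $c_1\ne c_0$ on $G+\tau+N$.

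Put $K=\{0,\tau\}\cup G\cup(G+\tau)$. By Lemma 3.1, there is a multiple $q$ of $p$ such that all sums $y=\sum_{j\ge1}M^{qj}k_j$ with $k_j\in K$ lie in $N$.

*Claim.* If $k_1,\dots,k_{i-1}\in\{0,\tau\}$ and $k_i\in G+\epsilon\tau$ with $\epsilon\in\{0,1\}$, then $1_W=c_\epsilon$ near $h_0+y$.

It suffices to show that $1_C=c_\epsilon$ near $M^{-q}y=k_1+y'$, where $y'=\sum_{j\ge1}M^{qj}k_{j+1}\in N$. For $i=1$ this holds by the choice of $G$. For $i>1$, the germs of $C$ at $k_1+y'$ and at $y'$ are equal, and the claim follows by induction.

For a sequence $\sigma$ of zeros and ones, put $x_\sigma=h_0+\sum_{j\ge1}\sigma_jM^{qj}\tau$. Let $t_i=Q^{qi}t$, which lies in $\Xi$ by (3.1). The claim gives
$$1_W=c_{\sigma_i}\quad\text{near }x_\sigma+t_i^*\qquad(i\ge1).\tag{5.1}$$
Since $t_i^*\to0$, the germ of $W$ at $x_\sigma$ determines $\sigma$ up to finitely many terms. So there are continuum many germs. If this germ is a cone, then (5.1) shows that $\sigma$ is eventually periodic. So some germ is not a cone.

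Choose $\varepsilon>0$ such that $\Xi+\Xi+\Xi+\Xi$ has no nonzero vector shorter than $\varepsilon$. Consider the disjoint closed sets
$$A_1=\{S\in X:T_a\in S\},\qquad A_0=\{S\in X:T_a+y\notin S\text{ for all }|y|<\varepsilon\}.$$
By (5.1) and Lemma 3.3(2), each binary word $w_1\dots w_L$ equals $(1_{\Lambda_a}(x+t_i))_i$ for some $x\in\Gamma$. If $w_1=1$, then $x+t_i\in\Xi+\Xi+\Xi$, and hence $\mathcal T-x-t_i\in A_{w_i}$ for all $i$. Thus $\{t_i:i\ge2\}$ is an infinite independence set, and $X$ is not tame.

Finally, for $\sigma\in\{0,1\}^{i-1}$ let $G_\sigma=h_0+\sum_{j<i}\sigma_jM^{qj}\tau+M^{qi}G$. By the claim, each $y\in G_\sigma$ satisfies $1_W(y+t_j^*)=c_{\sigma_j}$ for $j<i$, so these $2^{i-1}$ sets are disjoint. It also satisfies $1_W(y)\ne1_W(y+M^{qi}\tau)$. By (3.3), $D(M^{qi}\tau)\ge c\,2^i\Delta^{-qi}$. Hence $\rho(\tau)>1/\Delta$, and Corollary 4.4 applies. ∎

### 5.2. Finitely many germs

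**Proposition 5.3.** *Suppose that (P) holds. Then every germ of a window is a cone, the set $\mathcal C$ is finite, and $\Gamma^*\cap V_C$ is dense in $V_C$ for each $C\in\mathcal C$.*

*Proof.* We describe the magnifications of $W=W_a$ by a finite automaton. Let $F=\bigcup_{b,c}\mathcal D^1_{bc}$. For $f\in F$ put $\phi_f(x)=f^*+Mx$, and for a word $w=f_1\dots f_n$ put $\phi_w=\phi_{f_1}\circ\dots\circ\phi_{f_n}$. Then $\phi_w(x)=\gamma_w^*+M^nx$, where $\gamma_w\in\Gamma$ and the vectors $Q^{-n}\gamma_w$ are uniformly bounded.

Let $K$ be the compact set of all sums $\sum_{j\ge0}M^jf_{j+1}^*$ with $f_j\in F$. It contains $W$ by (3.2). The set $N=K+\operatorname{int}B$ is open and relatively compact, and $\phi_f(N)\subset N$ for all $f$. Define the *state* after $w$ to be $s_w=\phi_w^{-1}(W)\cap N$. Then $s_{uw}=\phi_w^{-1}(s_u)\cap N$.

By (3.2), $\phi_w^{-1}(W)$ is a union of sets $W_b+\gamma^*$, where $\gamma=Q^{-n}(e-\gamma_w)$ is bounded independently of $w$. If such a set meets $N$, then $\gamma^*$ lies in a fixed compact set. Since $\Gamma$ is discrete in $\mathbf R^d\times H$, there are only finitely many states.

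A *loop* at a state $s$ is a nonempty word $w$ with $\phi_w^{-1}(s)\cap N=s$. For each state that has a loop, fix one such $w$. Let $p$ be its length and let $z\in K$ be the fixed point of $\phi_w$. The open sets $\phi_w^{-j}(N)$ increase to $H$. So there is a unique set $\hat s$ with $\hat s\cap N=s$ and $\phi_w(\hat s)=\hat s$, and it is regular closed. Hence $C_s=\hat s-z$ is a cone with $M^pC_s=C_s$. If $s=s_u$, then $M^{|u|}C_s$ is the germ of $W$ at $\phi_u(z)$. The conclusion of (P) therefore holds for $C_s$.

Let $w'$ be any loop at $s$ whose length is a multiple $jp$ of $p$. Then $\phi_{w'}=\phi_w^j+\tau$ with $\tau\in\Gamma^*$. For $x\in N$,
$$\phi_w^j(x)\in\hat s\iff x\in s\iff\phi_w^j(x)+\tau\in\hat s .$$
As $\phi_w^j(N)$ is a neighbourhood of $z$, the cone $C_s$ has the same germ at $\tau$ as at $0$. By (P),
$$\phi_{w'}(z)-z=\tau\in\Gamma^*\cap V_{C_s}.\tag{5.2}$$

Now let $h\in W$, and choose digits $f_1f_2\dots$ representing it. Some state $s$ is visited infinitely often, and hence infinitely often at times in one residue class modulo the corresponding $p$. Let $u$ be the prefix ending at the first of these times. Then $\phi_u^{-1}(h)\in K$ is a limit of points $\phi_{w'}(z)$ as in (5.2). Write $V_C^0$ for the closure of $\Gamma^*\cap V_C$. We obtain $\phi_u^{-1}(h)\in z+V^0_{C_s}$. Therefore the germ of $W$ at $h$ is the cone $C=M^{|u|}C_s$, and
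$$h\in\phi_u(z)+V_C^0.\tag{5.3}$$
There are finitely many such cones, and the germ outside $W$ is $\emptyset$.

Finally, let $C\neq\emptyset$ be the germ of $W$ at $h$. It is also the germ at $h+v$ for all small $v\in V_C$. By (5.3), these points lie in countably many cosets of $V_C^0$. By Baire's theorem, $V_C^0$ is open in $V_C$. A power of the contraction $M$ maps both groups onto themselves, so they are equal. ∎

Assume (P) for the rest of this subsection and the next. Replacing $\omega$ by a power changes neither $X$ nor $H$ nor the windows. We may thus assume that
$$MC=C\quad\text{for all }C\in\mathcal C.\tag{5.4}$$
All germs of a cone $C\in\mathcal C$ then belong to $\mathcal C$. This is clear near $0$ and follows elsewhere by scaling. Moreover, the germs of $C$ at $y$ and at $My$ agree. The *rank* of $C$ is the number of its different germs.

For a nontrivial $C\in\mathcal C$, put $V=V_C$ and
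$$B_n=M^nB+V,\qquad\operatorname{ord}(y)=\sup\{n\in\mathbf Z:y\in B_n\}.$$
Thus $\operatorname{ord}(y)$ is finite precisely when $y\notin V$.

**Lemma 5.4.** *There are $\ell\ge1$ and finitely many "charts" $(z,C')\in H\times\mathcal C$ with the following properties. Each $C'$ is $V$-invariant and has smaller rank than $C$. Each $y\notin V$ has a chart such that, with $n=\operatorname{ord}(y)$, the sets $C$ and $M^nz+C'$ agree on a neighbourhood of $y+B_{n+\ell}$.*

*Proof.* Let $C'$ be the germ of $C$ at a point $z\notin V$. Near $0$ it is invariant under small elements of $V$, so by scaling it is $V$-invariant. Each germ of $C'$ occurs arbitrarily close to $0$, and so it occurs as a germ of $C$ arbitrarily close to $z$. By (P), the germ $C$ occurs in $C$ only on the closed set $V$. Hence $C$ is not a germ of $C'$, and $C'$ has smaller rank.

The compact set $K=B\setminus(\operatorname{int}(MB)+V)$ does not meet $V$. Cover it by finitely many open sets on which $C$ agrees with some $z+C'$ as above. Choose $\ell$ so that, for each $y\in K$, one of them contains $y+M^\ell B$. Adding $V$ gives the assertion for $n=0$. Applying $M^n$ gives the general case. ∎

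### 5.3. Counting words

Let $\pi_S(L)$ be the largest number of $S$-words along an $L$-tuple in $H$. This is a nondecreasing function of $L$.

**Proposition 5.5.** *Suppose that (P) holds. Then $\pi_C$ for $C\in\mathcal C$ and $\pi_{W_a}$ for $a\in\mathcal A$ are bounded by polynomials, and $X$ is null.*

*Proof.* **Cones.** We use induction on the rank. Trivial cones have $\pi_C=1$. Let $C$ be nontrivial. Fix $t_1,\dots,t_L$, and fix a chart for every point outside $V$. Put
$$I(k,n)=\{i:t_i-t_k\in B_n\}.$$
For fixed $k$ these sets are nonempty and nested. So there are at most $L^2$ of them altogether, although $n$ ranges over $\mathbf Z$.

Consider the word read at $x$, where no $x+t_i$ lies on $\partial C$. Choose $j$ for which $n=\operatorname{ord}(x+t_j)$ is largest. Call $i$ *near* if $i\in I(j,n-\ell+1)$, and *far* otherwise. There are at most $L^2$ possibilities for $j$ together with this partition.

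Let $i$ be far. Then $m_i=\operatorname{ord}(t_i-t_j)\le n-\ell$, so $x+t_i\in(t_i-t_j)+B_{m_i+\ell}$. If $(z_i,C_i)$ is the chart of $t_i-t_j$, then
$$1_C(x+t_i)=1_{C_i}\big(x+(t_i-M^{m_i}z_i)\big).$$
The cone $C_i$ and the point $t_i-M^{m_i}z_i$ depend only on $i$ and $j$. Group the far indices according to $C_i$. We see that there are at most $\prod_{C'}\pi_{C'}(L)$ possible words on them, where $C'$ runs over the cones of smaller rank.

The set $B_{n-\ell}$ is covered by $J$ translates of $B_{n+\ell+\kappa}$, where $J$ does not depend on $n$. By (3.1), the near indices are therefore covered by at most $J$ sets $I(k,n+\ell)$. For such a $k$, let $(z,C')$ be the chart of $x+t_k$, and put $n'=\operatorname{ord}(x+t_k)\le n$. For $i\in I(k,n+\ell)$ we have $x+t_i\in x+t_k+B_{n'+\ell}$, and hence
$$1_C(x+t_i)=1_{C'}\big((x-M^{n'}z)+t_i\big).$$
So the word on $I(k,n+\ell)$ is a $C'$-word along the corresponding $t_i$.

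In both cases the points avoid the boundaries of the new cones, because the charts give agreement on open sets. Altogether,
$$\pi_C(L)\le L^2\cdot\prod_{C'}\pi_{C'}(L)\cdot\Big(L^2\sum_{C'}\pi_{C'}(L)\Big)^{J},$$
and this is polynomially bounded by induction.

**Windows.** By compactness there is $\ell$ such that, for each $y\in W_a$, the window agrees with a translate of some $C\in\mathcal C$ on a neighbourhood of $y+M^\ell B$. Cover $W_a$ by $J$ translates of $M^{\ell+\kappa}B$. The indices $i$ with $x+t_i\in W_a$ are then covered by at most $J$ sets $\{i:t_i-t_k\in M^\ell B\}$ with $x+t_k\in W_a$. On each of these sets we read a $C$-word, and elsewhere we read zeros. Thus $\pi_{W_a}(L)\le(1+L\sum_C\pi_C(L))^J$.

**Nullness.** Let $S_1\neq S_0$ be tilings in $X$, and choose a tile $T_a+u\in S_1\setminus S_0$. For small $\varepsilon$, the sets
$$A_1=\{S:T_a+u+y\in S\text{ for some }|y|<\varepsilon\},\qquad A_0=\{S:T_a+u+y\notin S\text{ for all }|y|\le3\varepsilon\}$$
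are open neighbourhoods of $S_1$ and $S_0$. We also require distinct points of $\Xi$ to be at least $4\varepsilon$ apart.

Let $\{t_1,\dots,t_L\}$ be an independence set for $A_0,A_1$. As these sets are open, each choice function $\sigma$ is realised by a translate $\mathcal T-x$. The constant choice $1$ shows that, for each $i$, there is $\gamma_i\in\Xi$ at distance less than $2\varepsilon$ from $t_i-t_1$. This $\gamma_i$ is unique.

Now let $\sigma$ be any choice with $\sigma_1=1$, realised by $\mathcal T-x$. Take $v\in\Lambda_a$ with $|v-x-u-t_1|<\varepsilon$. If $\sigma_i=1$, then $v+\gamma_i\in\Lambda_a$ by the uniqueness of $\gamma_i$. If $\sigma_i=0$, then $v+\gamma_i\notin\Lambda_a$, because $|v+\gamma_i-x-u-t_i|<3\varepsilon$. Lemma 3.3(2) gives $2^{L-1}\le\pi_{W_a}(L)$. So $L$ is bounded, and $(S_0,S_1)$ is not an IN pair. ∎

*Proof of Theorem A.* Null systems are tame. By Proposition 5.2, each of (2), (3) and (4) implies (P). By Propositions 5.3 and 5.5, property (P) implies (3), (4) and (1). The last assertion is part of Proposition 5.2. ∎

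The same propositions show that $\mathrm{ac}(X)=1$ implies nullness, as claimed in Theorem C.

### 5.4. Block substitutions

Let $x\in\mathcal A^{\mathbf Z^d}$ be an aperiodic repetitive fixed point of a primitive block substitution $\varphi$ of side $k$. We view it as a tiling by labelled cubes. Assume that $\varphi$ has a *coincidence*: for some $m$, some cell of $\varphi^m(a)$ does not depend on $a$.

For a configuration $y$ and $i\in\{0,\dots,k^m-1\}^d$, write $y_{m,i}(n)=y(k^mn+i)$. The *kernel* of $x$ is the finite set of all $x_{m,i}$. Each of its elements is a letter-to-letter coding of $x$. The following extends the criteria of [FKY] and [GK, Sec. 5] to $\mathbf Z^d$.

**Proposition 5.6.** *The system is tame, or equivalently null, if and only if for every $y$ in the kernel, $y_{m,i}=y_{m,j}=y$ implies that $j-i$ is a period of $y$.*

*Proof.* By the coincidence, some letter $b$ fills a coset of some $k^m\mathbf Z^d$. Hence $k^m\mathbf Z^d\subset\Xi\subset\mathbf Z^d$, and the $k$-adic completion $\mathbf Z_k^d$ is an open subgroup of $H$. Let $S_a(y)$ be the closure of $y^{-1}(a)$ in this subgroup. Then $S_a(x)$ is a translate of $W_a$, and
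$$S_a(y_{m,i})=k^{-m}(S_a(y)-i)\cap\mathbf Z_k^d.$$

Suppose that (P) holds and $y_{m,i}=y_{m,j}=y$. The argument leading to (5.2), with $N=\mathbf Z_k^d$, shows that $j-i$ is a period of each $S_a(y)$. Every finite pattern of $x$ occurs in some $\varphi^l(b)$, and hence along a whole coset of some $k^{l'}\mathbf Z^d$. If $y(n)=a\ne y(n+j-i)$ for some $n$, then $S_a(y)$ would therefore contain an open set whose translate by $j-i$ misses $S_a(y)$. So $j-i$ is a period of $y$.

Conversely, assume the condition and let $h\in\mathbf Z_k^d$. Put $y_n=x_{n,\,h\bmod k^n}$. Some $y$ occurs infinitely often among the $y_n$. Fix $p\geq 1$ and $i$, depending only on $y$, with $y_{p,i}=y$, and put $z=i/(1-k^p)$. Choose $n$ with $y_n=y_{n+lp}=y$ for infinitely many $l$, and write $h=(h\bmod k^n)+k^nh'$. For these $l$, the difference $h'-z$ is congruent modulo $k^{lp}$ to a period of $y$. Thus it is a period of $S_a(y)$. So the germ of $S_a(x)$ at $h$ is $k^n$ times the germ of $S_a(y)$ at $z$. The latter germ is invariant under $k^p$, so there are finitely many possibilities. ∎

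**Example 5.7.** Let $\mathcal A=\{0,1\}^2$ and $k=2$. Replace $(a,b)$ by the block with $(1-a,1-b)$ at $(0,0)$, with $(1-a,0)$ at $(0,1)$, and with $(0,0)$ in the other two cells. For $n_1\ne0$, a fixed point of a power of this substitution satisfies
$$x(n_1,n_2)=\big(v(n_1),\ \min\{v(n_1),v(n_2)\}\big)\bmod2,$$
where $v$ is the $2$-adic valuation. This function has finitely many germs on $\mathbf Z_2^2$, so the system is null.

The quantity $D(2^nw)$ has order $2^{-n}$ if $w_1\ne0$, and order $4^{-n}$ if $w_1=0\ne w_2$. Hence $\lambda_1=2$, $\lambda_2=1$ and $\mathrm{ac}(X)=1+1/2$. The dominant rate alone would have predicted the value $2$. In the same way, $\min\{v(n_1),v(n_2)\}\bmod 2$ gives a null system with $\mathrm{ac}=1$, and $(v(n_1),v(n_2))\bmod2$ gives one with $\mathrm{ac}=2$.

**Example 5.8.** Let $\mathcal A=\{0,1\}$ and $k=3$. Replace $a$ by the block with $a$ in the three diagonal cells, $1$ at $(1,0)$, and $0$ elsewhere. A fixed point satisfies $x(3n)=x(3n+(1,1))=x(n)$.

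It is aperiodic. Indeed, $(1,0)+3\mathbf Z^2$ is the only coset filled with ones, so every period lies in $3\mathbf Z^2$, and then one third of it is again a period. By Proposition 5.6 the system is not tame, although each window boundary lies on a line in $\mathbf Q_3^2$. Every discrepancy rate equals $3$, so $\mathrm{ac}(X)=2$.

## 6. The structure of tame tilings

In this section $X$ is tame, and we pass to a power of $\omega$ for which (5.4) holds. For $C\in\mathcal C$, let $\Gamma_C=\{\gamma:\gamma^*\in V_C\}$ and let $U_C$ be its real span. By Proposition 5.3 and Lemma 3.2, $\Gamma_C$ is a cocompact lattice in $U_C\times V_C$. Hence $\Gamma/\Gamma_C$ is a lattice in $\mathbf R^d/U_C\times H/V_C$. Moreover, $M$ multiplies the Haar measure of $H/V_C$ by
$$\theta_C=|\det Q|_{U_C}|/\Delta .$$

### 6.1. Arithmetic and geometry

By a theorem of Siebert [Si], a locally compact abelian group with a contracting automorphism is the direct product of a real vector space and a totally disconnected group, both invariant. Write $H=\mathbf R^m\times Y$ accordingly, and put $A=M|_{\mathbf R^m}$.

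Call $C\in\mathcal C$ a *wall* if $H/V_C\cong\mathbf R$. A wall defines a linear functional on $\mathbf R^m$ with kernel $V_C\cap\mathbf R^m$.

**Lemma 6.1.** *The functionals defined by the walls span the dual space of $\mathbf R^m$.*

*Proof.* Otherwise some line $\mathbf Rv\subset\mathbf R^m$ consists of periods of every wall. We show by induction on the rank that it consists of periods of every $C\in\mathcal C$.

Suppose that this fails for $C$. The closed subgroup $V_C\cap\mathbf R^m$ is mapped onto itself by the contraction $A$, so it is a linear subspace. Hence $V_C\cap\mathbf Rv=0$. The germs of $C$ outside $V_C$ have smaller rank. By induction, $1_C$ is locally constant, and so constant, along each line $x+\mathbf Rv$ with $x\notin V_C+\mathbf Rv$.

If $V_C+\mathbf Rv$ has empty interior, then the regular closed sets $C$ and $C+tv$ agree on a dense set for each $t$. So they are equal, a contradiction. Otherwise the image of $\mathbf Rv$ in $H/V_C$ is an open connected subgroup, and hence it is the identity component. Since $M$ is contracting, this open invariant subgroup is the whole quotient. By the open mapping theorem $C$ is a wall, which is again a contradiction.

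It follows that $1_{W_a}$ is constant along every line parallel to $v$. This is impossible, because $W_a$ is compact and nonempty. ∎

*Proof of Theorem B.* Let $K$ be a compact open subgroup of $Y$. The $\gamma\in\Gamma$ with $\gamma^*\in\mathbf R^m\times K$ project injectively onto a lattice in $\mathbf R^d\times\mathbf R^m$. Every element of $\Gamma$ has a positive multiple among them, because $Y$ is the union of the compact groups $M^{-n}K$. Hence $\Gamma\otimes\mathbf Q$ has dimension $d+m$, and $Q\oplus A$ has a rational characteristic polynomial. This holds both before and after passing to a power.

If $C$ is a wall, then $M$ acts on $H/V_C\cong\mathbf R$ by a number $\alpha_C$ with $|\alpha_C|<1$. The induced automorphism of the lattice $\Gamma/\Gamma_C$ has $\alpha_C$ as its only eigenvalue in the closed unit disc. So $\alpha_C$ is a unit whose other conjugates lie outside the unit circle. By Lemma 6.1, every eigenvalue of $A$ is one of the $\alpha_C$. All conjugates of an eigenvalue of $Q$ are eigenvalues of $Q\oplus A$. This proves the first assertion.

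It also shows that each irreducible factor of the characteristic polynomial has at least as many roots outside the unit circle as inside. Hence $m\le d$.

(1) Apart from $\beta$ itself, all conjugates of the algebraic integer $\beta$ are eigenvalues of a contraction. So $\beta$ is a Pisot number, and $\beta^p$ is a Pisot number of the same degree. By the first assertion, either this degree is one, or it is two and $\beta$ is a unit.

(2) The rotation preserves $\Xi$, and hence its rational span $\Gamma\otimes\mathbf Q$. This makes the span a vector space over the $n$th cyclotomic field. Its dimension over $\mathbf Q$ is $2+m\le4$. So Euler's function takes a value at most $4$ at $n$, which gives the list.

(3) Here all eigenvalues of $Q\oplus A$ are units, so $|\det A|=1/\Delta$. Thus the contraction $M$ preserves the Haar measure of $Y$, and $Y$ is trivial. By (P), the set of points at which $W_a$ has a given nontrivial germ $C$ coincides locally with a coset of the proper linear subspace $V_C$. The boundary of $W_a$ is the union of these finitely many sets. ∎

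### 6.2. Discrepancy rates of tame tilings

**Proposition 6.2.** *For $0\ne h\in H$ we have $\rho(h)=\max\{\theta_C:C\in\mathcal C,\ h\notin V_C\}$.*

*Proof.* Each window is locally a translate of a cone in $\mathcal C$. If $h$ were a period of all these cones, then $D(M^nh)$ would vanish for large $n$, and so $h=0$. Hence the maximum is taken over a nonempty set. Denote it by $\theta$, and put $E_n(C)=C\,\triangle\,(C-M^nh)=M^nE_0(C)$.

If $h\notin V_C$, then $E_0(C)$ contains $G+V_C$ for some nonempty, open, relatively compact $G$. So $E_n(C)$ meets any fixed neighbourhood of $0$ in measure at least $c\,\theta_C^n$ for large $n$. Since $C$ is a germ of a window, (3.3) gives $\rho(h)\ge\theta$.

For the converse, by compactness of the windows it suffices to prove the following: for each $C\in\mathcal C$ and each compact $K$, we have $\mu(E_n(C)\cap K)=O(n^k\theta^n)$ for some $k$. We use induction on the rank. We may assume that $h\notin V_C$, so that $\theta_C\le\theta$.

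We work in $H/V_C$. Let $a_n$ be the Haar measure of the part of $E_n(C)$ where $\operatorname{ord}=0$. By Lemma 5.4, for large $n$ this part is covered by the finitely many $V_C$-invariant sets $z+E_n(C')$. By induction, $a_n=O(n^k\theta^n)$. By scaling, the part of $E_n(C)$ where $\operatorname{ord}=j\le n$ has measure $\theta_C^ja_{n-j}$. The set where $\operatorname{ord}>n$ has measure $O(\theta_C^n)$. Since $\operatorname{ord}$ is bounded below on $K$, summing over $j$ gives $O(n^{k+1}\theta^n)$. ∎

*Proof of Theorem C.* Only the last assertion remains. Let $Q$ be a similarity of ratio $\beta$. Then $\theta_C=\beta^{-(d-\dim U_C)}$. By Proposition 6.2, each $\rho_i$ equals $\beta^{-k_i}$ for some $k_i\in\{1,\dots,d\}$. Formula (1.1) becomes
$$\mathrm{ac}(X)=\sum_{i=1}^r\frac{\dim U_i-\dim U_{i+1}}{k_i},$$
and the numerators add up to $d$. ∎
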